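\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\Ch{\mathrm{Ch}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Mutually touching cylinders with no small angles]{At most $(3/2+o(1))n$ cylinders mutually touch without small angles: a spectral approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{52C17, 52C35, 05C50}

\begin{abstract}
The largest number of congruent infinite cylinders in $\R^n$ that touch pairwise is known to lie between $2n-2$ and $4n\cdot 7^{2n-3}$. We prove that it is $(3/2+o(1))n$ when the axes are required to make angles at least $\theta$, for every fixed $\theta\in(0,\pi/2)$. With no assumption on the angles, we prove that any configuration of $N\ge(2+\varepsilon)n$ cylinders contains $N^{1-o(1)}$ nearly parallel ones. In particular, the value $(2+\sqrt3)n$ predicted by counting parameters cannot be attained by cylinders whose directions are spread out. The proofs use the Perron--Frobenius theorem and no computation.
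\end{abstract}

\maketitle

\section{Introduction}

Littlewood \cite{Lit} asked whether seven congruent infinite cylinders in $\R^3$ can each touch all the others. In terms of the axes, this is a question about \emph{equidistant families}: sets of lines, any two of which are at distance exactly $1$. Following Dillon, Koizumi, and Luo \cite{DKL}, we write $\Ch(n)$ for the largest size of an equidistant family in $\R^n$.

The case $n=3$ is now settled. Boz\'oki, Lee, and R\'onyai \cite{BLR} found seven lines. The upper bound went from $24$ \cite{Bez} to $18$ \cite{Koi}, $10$ \cite{DKL}, and $9$ \cite{Hof}, before Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c, and Spomer \cite{KLMRS} proved that $\Ch(3)=7$. In high dimensions, the published bounds are
\[
2n-2\le \Ch(n)\le 4n\cdot 7^{2n-3}.
\]
The lower bound is from \cite{DKL} and the upper bound is due to Solymosi and Zahl \cite{SZ}; see Li \cite{Li} for affine subspaces of higher dimension. Littlewood's guess of seven came from counting parameters. In $\R^n$, this count suggests that $N$ lines should exist as long as $(2n-2)N\ge\binom N2+\binom{n+1}2$ \cite{SZ}, that is, up to $N\approx(2+\sqrt3)n$.

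We solve the high-dimensional problem asymptotically for families without small angles. Let $\Ch(n,\theta)$ be the largest size of an equidistant family in $\R^n$ in which the directions of any two lines make an angle at least $\theta$. (Angles between lines lie in $[0,\pi/2]$.)

\begin{theorem}\label{main}
For every fixed $\theta\in(0,\pi/2)$, we have $\Ch(n,\theta)=\left(\frac32+o(1)\right)n$ as $n\to\infty$.
\end{theorem}

Our second theorem applies to every equidistant family. It says that the construction in \cite{DKL} can be substantially improved only by using a very large bundle of nearly parallel lines.

\begin{theorem}\label{dichotomy}
For every $\gamma\in(0,1)$ there is $c>0$ such that the following holds for large $n$. An equidistant family of $N$ lines in $\R^n$ either satisfies
\[
N\le 2n+n^{1-c},
\]
or contains at least $N^{1-\gamma}$ lines whose pairwise angles are all less than $N^{-c}$.
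\end{theorem}

In particular, $\Ch(n,n^{-c})\le 2n+n^{1-c}$ for an absolute constant $c>0$ and large $n$. We do not determine the order of growth of $\Ch(n)$ itself; the nearly parallel case is discussed in Section~\ref{sec:remarks}.

The closest analogues of Theorem~\ref{main} concern equiangular lines with a fixed angle, where the sharp linear bounds are due to Balla, Dr\"axler, Keevash, and Sudakov \cite{BDKS} and to Jiang, Tidor, Yao, Zhang, and Zhao \cite{JTYZZ}. There the Gram matrix has only two off-diagonal values. Here the lines need not pass near a common point, and their angles vary continuously.

The main step is to show that there nevertheless is a common center. Call a family of lines \emph{$\rho$-centered} (at $o$) if there is a point $o$ with $\dist(o,L)^2\le\frac12+\rho$ for every line $L$ in the family. Recall that $\frac12$ is the limiting squared circumradius of a large regular simplex with unit sides.

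\begin{theorem}\label{center}
For every $\delta\in(0,\frac1{20}]$ there is $c\in(0,\delta/2)$ such that the following holds for large $N$, in every dimension. Suppose that an equidistant family of $N$ lines has no subfamily of more than $N^{1-4\delta}$ lines whose pairwise angles are all less than $N^{-c}$. Then it becomes $N^{-1+5\delta}$-centered after at most $3N^{1-\delta}$ lines are deleted.
\end{theorem}

We then count the lines in a centered family.

\begin{theorem}\label{count}
Consider a $\rho$-centered equidistant family of $M$ lines in $\R^n$.
\begin{enumerate}
\item If $\rho\ge1/M$, then $M\le 2n+22(\rho M)^3$.
\item For all $\theta\in(0,\pi/2)$ and $\varepsilon>0$ there is $\delta>0$ such that, if $M$ is large, $\rho\le M^{-1+\delta}$, and all angles are at least $\theta$, then $n\ge(\frac23-\varepsilon)M$.
\end{enumerate}
\end{theorem}

Part (1) is a version of Rankin's bound \cite{Ran}. We claim no novelty for the cubic trace argument behind it, which we recall from work of I.~Balla on codes just beyond Rankin's range. Part (2) borrows from \cite{JTYZZ} the idea of deleting a net of vertices to bound an eigenvalue multiplicity.

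Theorems~\ref{center} and~\ref{count} imply both main results.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\varepsilon>0$, take $\delta$ from Theorem~\ref{count}(2), and consider $N\ge n$ equidistant lines with angles at least $\theta$. For large $n$, Theorem~\ref{center} with parameter $\min\{\delta/5,1/20\}$ gives an $M^{-1+\delta}$-centered subfamily of $M=(1-o(1))N$ lines. Hence $n\ge(\frac23-\varepsilon-o(1))N$, which is the upper bound.

For the lower bound, write $\R^n=\R^2\oplus\dots\oplus\R^2\oplus\R^d$ with $k$ planes. Choose unit vectors $w_1,\dots,w_k\in\R^d$ with $|\ip{w_a}{w_b}|\le\cos\theta$ for $a\ne b$; random vectors show that $d=O_\theta(\log n)$ suffices. In the $a$th plane, let $p_1,p_2,p_3$ be vectors of length $1/\sqrt2$ at mutual angles $120^\circ$, and let $t_j$ be the unit vector obtained by turning $\sqrt2\,p_j$ counterclockwise through $90^\circ$. Take the three lines
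\[
p_j+\R u_j,\qquad u_j=\sqrt{2/3}\,t_j+\sqrt{1/3}\,w_a\qquad(j=1,2,3).
\]
Their directions are orthonormal, and $\ip{u_j}{p_l}=\pm\frac12$ for $j\ne l$. The squared distance between two of them is therefore $\frac32-\frac14-\frac14=1$. For lines from different planes, the difference of the base points is a unit vector orthogonal to both directions, so the distance is again $1$. The inner product of their directions is $\ip{w_a}{w_b}/3$, so the angle condition holds. This gives $3k=\frac32n-O_\theta(\log n)$ lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
Let $\delta=\min\{\gamma/4,1/20\}$ and take $c$ from Theorem~\ref{center}. Suppose that $N>2n$ and the second alternative fails. Then all but $3N^{1-\delta}$ of the lines form an $N^{-3/4}$-centered family. By Theorem~\ref{count}(1),
\[
N\le 2n+22N^{3/4}+3N^{1-\delta}.
\]
For large $n$ this gives first $N\le 3n$, and then $N\le 2n+n^{1-c}$.
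\end{proof}

We prove Theorem~\ref{center} in Section~\ref{sec:center} and Theorem~\ref{count} in Section~\ref{sec:count}.

\section{Proof of Theorem~\ref{center}}\label{sec:center}

We write $\E$ for the uniform average over an index, or over an ordered pair of possibly equal indices. The constants in $O(\cdot)$ are absolute. For a matrix, $\|\cdot\|$ is the operator norm and $\|\cdot\|_q$ is the Schatten norm. The all-ones matrix is $J$.

Consider an equidistant family of lines $L_i=p_i+\R u_i$, where $|u_i|=1$ and $p_i\perp u_i$. Put
\[
g_{ij}=\ip{u_i}{u_j},\qquad m_{ij}=\ip{u_i}{p_j},\qquad A_{ij}=|p_i-p_j|^2-1\ \ (i\ne j),\qquad A_{ii}=0.
\]
Since the lines are at distance $1$, the number $A_{ij}$ is the squared length of the projection of $p_i-p_j$ onto the span of the orthogonal vectors $u_i-u_j$ and $u_i+u_j$. Thus $A_{ij}\ge0$ and
\begin{equation}\label{eq:CS}
(m_{ij}+m_{ji})^2\le|u_i-u_j|^2A_{ij}.
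\end{equation}
If $|g_{ij}|<1$, then
\begin{equation}\label{eq:A}
A_{ij}=\frac{(m_{ij}+m_{ji})^2}{2(1-g_{ij})}+\frac{(m_{ij}-m_{ji})^2}{2(1+g_{ij})}.
\end{equation}
If the family is $\rho$-centered at the origin, let $G$ be the Gram matrix of the $p_i$, and define
\[
\xi_i=\tfrac12+\rho-|p_i|^2\ge0,\qquad W=I+2\rho J-2G,\qquad \Sigma=\E\,p_ip_i^T.
\]

\begin{lemma}\label{lem:W}
Suppose that the family has $M$ lines and is $\rho$-centered at the origin, with $\rho\ge1/M$.
\begin{enumerate}
\item $W_{ij}=A_{ij}+\xi_i+\xi_j\ge0$ for all $i,j$. Moreover, $\E W_{ij}\le3\rho$ and $\E\xi_i\le\frac32\rho$.
\item At most one eigenvalue of $W$ exceeds $1$, and $\|W\|\le3\rho M$.
\item $\|\Sigma\|\le3\rho$.
\item If $q\ge3$ is odd and $\rho\ge M^{-1+1/q}$, then $\|\Sigma\|_q\le4\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity in (1) follows by expanding $|p_i-p_j|^2$. Since $G$ is positive semidefinite, $W\preceq I+2\rho J$. This gives the rest of (1), and shows that the two largest eigenvalues of $W$ are at most $3\rho M$ and $1$. By the Perron--Frobenius theorem, the largest one is $\|W\|$. This proves (2).

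The nonzero eigenvalues of $\Sigma$ are those of $G/M$, and $2G=I+2\rho J-W$, so (3) follows. For (4), note that $\tr W^q\ge0$. Hence the eigenvalues $\lambda$ of $W$ satisfy
\[
\sum|\lambda|^q\le2\sum_{\lambda>0}\lambda^q\le2\big((3\rho M)^q+M\big)\le4(3\rho M)^q.
\]
Therefore $2\|G\|_q\le M^{1/q}+2\rho M+5\rho M\le8\rho M$.
\end{proof}

The next proposition is the heart of the proof. If the directions are spread evenly over a sphere, however small its radius, then $\rho$ can be divided by a large constant while a quarter of the lines are kept.

\begin{proposition}\label{prop:contract}
There is an absolute constant $C_0$ with the following property. Let $q\ge3$ be odd and $0<\varepsilon\le1/256$. Consider a $\rho$-centered equidistant family of $M$ lines, where $\rho M\ge\max\{M^{1/q},1/\varepsilon\}$. Suppose that $u_i=z+rv_i$ for some $z\in\R^n$ and $0<r\le1$, where
\[
1-\varepsilon\le|v_i|^2\le1\ \text{ for all }i,\qquad \E\ip{v_i}{x}^2\le\varepsilon|x|^2\ \text{ for all }x\in\R^n.
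\]
Then at least $M/4$ of the lines form a $C_0\varepsilon^{1/(6q)}\rho$-centered family.
\end{proposition}

\begin{proof}
Put the origin at the center and let $\zeta=\varepsilon^{1/(2q)}\ge\varepsilon^{1/4}$. Write
\[
m_{ij}=r(b_j+e_{ij}),\qquad\text{where}\quad b_j=\ip{z}{p_j}/r,\quad e_{ij}=\ip{v_i}{p_j}.
\]
We show that the $e_{ij}$ are negligible and the $b_j$ are nearly constant. We then cancel this constant by sliding the points $p_j$ along their lines.

\medskip\noindent\textbf{Step 1: the sizes of $e_{ij}$ and $b_j$.}
The matrix $\Sigma_v=\E\,v_iv_i^T$ has trace at most $1$ and norm at most $\varepsilon$, so $\|\Sigma_v\|_{q/(q-1)}\le\varepsilon^{1/q}$. H\"older's inequality for Schatten norms and Lemma~\ref{lem:W}(4) give
\begin{equation}\label{eq:e}
\E e_{ij}^2=\tr(\Sigma_v\Sigma)\le4\zeta^2\rho.
\end{equation}
By \eqref{eq:CS}, $(b_i+b_j+e_{ij}+e_{ji})^2\le4A_{ij}$. As $\E A_{ij}\le3\rho$, we get $2\E b_i^2\le\E(b_i+b_j)^2=O(\rho)$. Thus there is a set $T$ of at least $M/2$ indices on which $|b_i|=O(\sqrt\rho)$. We write $\E_T$ for averages over $T$ or $T\times T$.

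\medskip\noindent\textbf{Step 2: an approximation to $A$.}
Call a pair $(i,j)$ \emph{bad} if $\ip{v_i}{v_j}^2>\sqrt\varepsilon$. Since $\E\ip{v_i}{v_j}^2\le\varepsilon$, the proportion of bad pairs is at most $\sqrt\varepsilon$. They also carry little of the mass of $A$. Indeed,
\[
\sum_{i,j}G_{ij}\ip{v_i}{v_j}^2=\Big|\sum_ip_i\otimes v_i\otimes v_i\Big|^2\ge0,
\]
and so
\[
\E\big[A_{ij}\ip{v_i}{v_j}^2\big]\le\E\big[W_{ij}\ip{v_i}{v_j}^2\big]\le\frac1M+2\rho\varepsilon\le3\varepsilon\rho.
\]
Hence bad pairs contribute at most $3\sqrt\varepsilon\rho$ to $\E A_{ij}$.

For any other pair, $1-g_{ij}=\frac12r^2|v_i-v_j|^2=r^2(1+\eta_{ij})$ with $|\eta_{ij}|\le2\varepsilon^{1/4}\le\frac12$. Let $s=r^2/(2-r^2)\le r^2$. Then $1+g_{ij}=(2-r^2)(1-s\eta_{ij})$, and \eqref{eq:A} becomes
\[
A_{ij}=\frac{(b_i+b_j+e_{ij}+e_{ji})^2}{2(1+\eta_{ij})}+s\,\frac{(b_j-b_i+e_{ij}-e_{ji})^2}{2(1-s\eta_{ij})}.
\]
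Dropping the terms $e$ and $\eta$ leaves
\[
A^0_{ij}=\tfrac12(1+s)(b_i^2+b_j^2)+(1-s)b_ib_j,
\]
which is $O(\rho)$ on $T\times T$. If $(i,j)\in T\times T$ is not bad and $h=|e_{ij}|+|e_{ji}|$, then $|A_{ij}-A^0_{ij}|=O(\varepsilon^{1/4}\rho+\sqrt\rho\,h+h^2)$. Together with \eqref{eq:e} and the bounds for bad pairs, this gives
\begin{equation}\label{eq:approx}
\E_T|A_{ij}-A^0_{ij}|=O(\zeta\rho).
\end{equation}

\medskip\noindent\textbf{Step 3: the $b_i$ are nearly constant.}
Let $\bar b=\E_Tb_i$, $f_i=b_i-\bar b$, and $\sigma^2=\E_Tf_i^2$. Since the $f_i$ sum to zero over $T$,
\[
\sum_{i,j\in T}f_if_jA_{ij}=\sum_{i\in T}f_i^2-2\Big|\sum_{i\in T}f_ip_i\Big|^2\le|T|\sigma^2 .
\]
Thus $\E_T[f_if_jA_{ij}]\le\sigma^2/|T|=O(\varepsilon\rho^2)$. On the other hand, $\E_T[f_if_jA^0_{ij}]=(1-s)\sigma^4$. As $|f_i|=O(\sqrt\rho)$, it follows from \eqref{eq:approx} that $(1-s)\sigma^4=O(\zeta\rho^2)$. If $1-s\ge\zeta^{1/3}/2$, we conclude that
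\begin{equation}\label{eq:sigma}
\sigma^2=O(\zeta^{1/3}\rho).
\end{equation}
Otherwise $r^2\ge s>1-\zeta^{1/3}/2\ge\frac12$. Averaging $1=|z|^2+2r\ip{z}{v_i}+r^2|v_i|^2$ and using $|z|\le2$ gives $|z|^2\le1-r^2+O(\sqrt\varepsilon)=O(\zeta^{1/3})$. Then $\sigma^2\le2\E b_i^2=2z^T\Sigma z/r^2$, and \eqref{eq:sigma} follows from Lemma~\ref{lem:W}(3).

Since $\E_TA^0_{ij}=2\bar b^2+(1+s)\sigma^2$, in both cases we have
\begin{equation}\label{eq:meanA}
\E_TA_{ij}=2\bar b^2+O(\zeta^{1/3}\rho).
\end{equation}

\medskip\noindent\textbf{Step 4: the new center.}
For $i\in T$, let $x_i=p_i+(\bar b/r)u_i\in L_i$, and put $\alpha=1-1/|T|$. We have
\begin{align*}
\E_T|p_i-p_j|^2&=\alpha+\E_TA_{ij},\\
\E_T\ip{p_i-p_j}{u_i-u_j}&=-2\E_Tm_{ij}=-2r\big(\bar b+O(\zeta\sqrt\rho)\big),\\
\E_T|u_i-u_j|^2&\le2r^2.
\end{align*}
By \eqref{eq:meanA}, therefore,
\[
\E_T|x_i-x_j|^2\le\alpha+2\bar b^2-4\bar b^2+2\bar b^2+O(\zeta^{1/3}\rho)=\alpha+O(\zeta^{1/3}\rho).
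\]
Distinct points $x_i$ are at distance at least $1$. So the numbers $y_i=\E_{j\in T}|x_i-x_j|^2-\alpha$ are nonnegative, and their mean is $O(\zeta^{1/3}\rho)$. If $o$ is the centroid of the $x_i$, then
\[
\dist(o,L_i)^2\le|x_i-o|^2=y_i+\alpha-\tfrac12\E_T|x_j-x_l|^2\le\tfrac12+y_i .
\]
At least half of the $y_i$ are at most twice their mean, which completes the proof.
\end{proof}

We now fix the parameters for Theorem~\ref{center}. Given $\delta$, let $q\ge1/\delta$ be odd and $K=8^{2/\delta}$. Choose $\varepsilon\le1/256$ with $C_0\varepsilon^{1/(6q)}\le1/K$, and an integer $d\ge1$ with $(1-\varepsilon/4)^{d/2}\le\varepsilon/16$. Set
\[
c=\frac{\delta}{20d},\qquad\theta=N^{-c},\qquad\Delta=N^{1-4\delta},\qquad\rho_*=N^{-1+4\delta}.
\]
For the rest of this section, $N$ is large in terms of $\delta$ and the family satisfies the hypothesis of the theorem: any set of its lines with pairwise angles less than $\theta$ has at most $\Delta$ members.

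\begin{lemma}\label{lem:plane}
\leavevmode
\begin{enumerate}
\item For every two-dimensional subspace $\Pi$, at most $8\Delta/\theta$ lines satisfy $\dist(u_i,\Pi)\le\theta/10$.
\item All but at most $8\Delta/\theta$ of the lines form an $N$-centered family.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\lceil2\pi/\theta\rceil\le8/\theta$ equally spaced directions in $\Pi$. Each line counted in (1) makes an angle less than $\theta/2$ with one of them, and each direction accounts for at most $\Delta$ lines.

For (2), choose lines $L_1,L_2$ with angle at least $\theta$. Put the origin at the point of $L_1$ nearest to $L_2$, and let $\Pi$ be the span of $u_1,u_2$. Every other line $L_i$ contains points $y_1,y_2$ with $|y_1-t_1u_1|\le1$ and $|y_2-t_2u_2|\le2$ for some $t_1,t_2\in\R$. If $\dist(0,L_i)>100\theta^{-2}$, then $|t_1|\ge99\theta^{-2}$, so
\[
|y_1-y_2|\ge|t_1|\sin\theta-3\ge30/\theta.
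\]
Since $\dist(y_1-y_2,\Pi)\le3$, we get $\dist(u_i,\Pi)\le\theta/10$. Now apply (1), noting that $10^4\theta^{-4}\le N$.
\end{proof}

\begin{proposition}\label{prop:extract}
Every $N$-centered subfamily of at least $N^{1-\delta}$ lines contains a $\rho_*$-centered subfamily of at least $N^{1-3\delta}$ lines.
\end{proposition}

\begin{proof}
For a nonempty subfamily $S$, let $r(S)\le1$ be the least number $r\ge\theta/4$ such that some closed ball of radius $r$ contains $\{u_i:i\in S\}$. Define
\[
\Phi(S)=|S|\,r(S)^{-d}.
\]
If $\Phi(S)\ge N^{1-2\delta}$, then $|S|\ge N^{1-2\delta}(\theta/4)^d\ge2N^{1-3\delta}$.

We claim that if $S$ is $\rho$-centered, with $\rho\ge\rho_*$ and $\Phi(S)\ge N^{1-2\delta}$, then $S$ has a $(\rho/K)$-centered subfamily $S'$ with $\Phi(S')\ge\Phi(S)/8$. We may replace $S$ by a subfamily that maximizes $\Phi$. Let $r=r(S)$, let $z$ be the center of a corresponding ball, and write $u_i=z+rv_i$, so that $|v_i|\le1$.

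Let $\lambda=\sqrt{1-\varepsilon/4}$, and consider any ball of radius $\lambda r$. If $\lambda r\ge\theta/4$, then by maximality it contains at most $\lambda^d|S|$ of the vectors $u_i$ with $i\in S$. If $\lambda r<\theta/4$, it contains at most $\Delta\le N^{-\delta}|S|$ of them. In either case, it contains at most a proportion $\varepsilon/16$.

The vectors $u_i$ with $|v_i|^2<1-\varepsilon$ lie in such a ball, centered at $z$. For a unit vector $x$, those with $\ip{v_i}{x}\ge\sqrt\varepsilon/2$ lie in such a ball, centered at $z+\frac12\sqrt\varepsilon\,rx$. Applying this to $x$ and $-x$ gives $\E\ip{v_i}{x}^2\le\varepsilon/4+\varepsilon/8$. Now discard the lines with $|v_i|^2<1-\varepsilon$. The remaining $M\ge|S|/2\ge N^{1-3\delta}$ lines satisfy both conditions on the $v_i$ in Proposition~\ref{prop:contract}. Also,
\[
\rho M\ge N^{\delta}\ge\max\{M^{1/q},1/\varepsilon\}.
\]
That proposition gives a $(\rho/K)$-centered family $S'$ with $|S'|\ge|S|/8$. Since $r(S')\le r(S)$, the claim follows.

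Start with the given subfamily, for which $\rho=N$ and $\Phi\ge N^{1-\delta}$, and apply the claim until $\rho\le\rho_*$. This takes $j$ steps, where $K^{j-1}<N^{2-4\delta}$, and so $8^j\le8N^{\delta-2\delta^2}\le N^\delta$. Hence $\Phi\ge N^{1-2\delta}$ throughout, and the last subfamily has the required size.
\end{proof}

Next we show that all the subfamilies obtained in this way have nearly the same center.

\begin{lemma}\label{lem:centers}
Let $S$ and $T$ be disjoint subfamilies of at least $N^{1-3\delta}$ lines each, which are $\rho_*$-centered at $o$ and $o+w$ respectively. Then $|w|=O(\theta^{-4}\sqrt{\rho_*})$.
\end{lemma}

\begin{proof}
Define $p_i,\xi_i$ for $i\in S$ with origin $o$, and $p_j,\xi_j$ for $j\in T$ with origin $o+w$. Lemma~\ref{lem:W}(1)--(3) applies to both subfamilies. For $i\in S$ and $j\in T$, write
\[
\omega=u_i\wedge u_j,\qquad g=g_{ij},\qquad y=p_j-p_i,\qquad\mu=|\ip{u_i}{p_j}|+|\ip{u_j}{p_i}|.
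\]
The distance condition gives $|\omega\wedge(w+y)|^2=1-g^2$; this also holds for parallel lines. Expanding the Gram determinants, and using $|\ip y{u_i}|+|\ip y{u_j}|=\mu$, gives
\[
|\omega\wedge y|^2\ge(1-g^2)|y|^2-\mu^2,\qquad|\ip{\omega\wedge w}{\omega\wedge y}|\le|\ip wy|+2|w|\mu.
\]
Consequently,
\begin{equation}\label{eq:wedge}
|\omega\wedge w|^2\le(1-g^2)(1-|y|^2)+\mu^2+2|\ip wy|+4|w|\mu.
\end{equation}

We average over $S\times T$. Lemma~\ref{lem:W}(3) gives $\E\mu^2=O(\rho_*)$ and $\E\ip wy^2=O(\rho_*|w|^2)$. For the first term, we have $1-|y|^2\le\xi_i+\xi_j+2\ip{p_i}{p_j}$, where $\E(\xi_i+\xi_j)\le3\rho_*$, and
\[
\E\big[(1-g^2)\ip{p_i}{p_j}\big]=\ip{\E p_i}{\E p_j}-\ip{\E\,u_i\otimes u_i\otimes p_i}{\E\,u_j\otimes u_j\otimes p_j}.
\]
Each of the four averages on the right has squared norm at most $2\rho_*$. Indeed, within $S$ or $T$, the inequality $W\ge0$ says that $G\le\rho_*J+\frac12I$ entrywise, and the weights $g_{ii'}^2$ lie in $[0,1]$. Thus \eqref{eq:wedge} yields
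\[
\E|\omega\wedge w|^2=O\big(\rho_*+\sqrt{\rho_*}\,|w|\big).
\]

We may assume $w\ne0$. For all but $\Delta$ indices $j$, the line $L_j$ makes an angle at least $\theta/2$ with $w$, so $|u_j\wedge w|\ge\theta|w|/3$. For each such $j$, Lemma~\ref{lem:plane}(1) shows that all but $8\Delta/\theta$ of the $u_i$ are at distance more than $\theta/10$ from the span of $u_j$ and $w$. As $\Delta/\theta=o(N^{1-3\delta})$, at least half of the pairs have $|\omega\wedge w|\ge\theta^2|w|/30$. Therefore $\theta^4|w|^2=O(\rho_*+\sqrt{\rho_*}\,|w|)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{center}]
Delete the at most $8\Delta/\theta\le N^{1-\delta}$ exceptional lines of Lemma~\ref{lem:plane}(2). Use Proposition~\ref{prop:extract} repeatedly to extract disjoint $\rho_*$-centered subfamilies $S_1,S_2,\dots$, each of at least $N^{1-3\delta}$ lines, until fewer than $N^{1-\delta}$ lines remain. Delete those too.

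Let $o$ be the center of $S_1$ and $o+w$ the center of $S_l$. For $j\in S_l$, with $p_j$ measured from $o+w$, we have
\[
\dist(o,L_j)^2\le|w+p_j|^2\le\tfrac12+\rho_*+|w|^2+2|\ip w{p_j}|.
\]
By Lemmas~\ref{lem:W}(3) and~\ref{lem:centers}, $|w|^2=O(\theta^{-8}\rho_*)$ and $\E\ip w{p_j}^2=O(\theta^{-8}\rho_*^2)$. By Markov's inequality, all but a proportion $N^{-\delta}$ of the lines in $S_l$ satisfy
\[
\dist(o,L_j)^2\le\tfrac12+O(N^{\delta/2}\theta^{-8}\rho_*)\le\tfrac12+N^{-1+5\delta}.
\]
Deleting the others, for every $l$, costs at most $N^{1-\delta}$ further lines.
\end{proof}

\section{Proof of Theorem~\ref{count}}\label{sec:count}

Put the origin at the center, and keep the notation of Lemma~\ref{lem:W}. For a vector $x$ indexed by the lines, write $P(x)=\sum_ix_ip_i$. Then
\begin{equation}\label{eq:form}
y^T(I-W)x=2\ip{P(y)}{P(x)}-2\rho\Big(\sum_iy_i\Big)\Big(\sum_ix_i\Big).
\end{equation}
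In particular, $Wx=x$ whenever $P(x)=0$ and $\sum_ix_i=0$. So $1$ is an eigenvalue of $W$ with multiplicity at least $M-n-1$.

\begin{proof}[Proof of Theorem~\ref{count}(1)]
Let $f(\lambda)=\lambda^3-3\lambda-2=(\lambda+1)^2(\lambda-2)$. Since $\tr W^3\ge0$ and $\tr W=2\sum_i\xi_i\le3\rho M$, we have $\tr f(W)\ge-9\rho M-2M$. The largest eigenvalue of $W$ contributes at most $(3\rho M)^3$ to $\tr f(W)$. The others are at most $1$, so their contributions are nonpositive, and at least $M-n-2$ of them contribute $f(1)=-4$. Therefore
\[
2M\le4n+8+9\rho M+27(\rho M)^3\le4n+44(\rho M)^3.\qedhere
\]
\end{proof}

The extremal configuration for Rankin's bound consists of antipodal pairs. The gain in part (2) comes from the fact that two of the $p_i$ cannot be nearly antipodal, so that each linear dependence uses at least three lines.

\begin{lemma}\label{lem:antipodal}
Suppose that $L_i$ and $L_j$ make an angle at least $\theta$, where $\theta\in(0,\pi/2)$ is fixed, and that $|p_i|^2$ and $|p_j|^2$ are $\frac12+o(1)$. Then $|ap_i+bp_j|\ge\theta|a|/4$ for all $a,b\in\R$.
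\end{lemma}

\begin{proof}
Let $\varphi$ be the angle between the vectors $p_i$ and $p_j$. Then $A_{ij}=-\cos\varphi+o(1)$, and $A_{ij}\ge0$, so $A_{ij}=|\cos\varphi|+o(1)$. Since $u_i\perp p_i$, we have $|m_{ij}|\le|p_j|\sin\varphi$, and similarly for $m_{ji}$. By \eqref{eq:A},
\[
1-\sin^2\varphi\le|\cos\varphi|\le\frac{m_{ij}^2+m_{ji}^2}{1-\cos\theta}+o(1)\le\frac{\sin^2\varphi}{1-\cos\theta}+o(1).
\]
Hence $\sin^2\varphi\ge\frac12(1-\cos\theta)-o(1)=\sin^2(\theta/2)-o(1)$. Finally, $|ap_i+bp_j|\ge|a|\,|p_i|\sin\varphi$ and $\sin(\theta/2)/\sqrt2\ge\theta/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}(2)]
It suffices to prove $n\ge(\frac23-11\varepsilon)M$ for $0<\varepsilon<1/100$. Set
\[
\kappa=(\varepsilon\theta/11)^4,\qquad\eta=\varepsilon\sqrt\kappa/2,\qquad\beta=\varepsilon\eta^2/6.
\]
Choose an even integer $k\ge3/\beta^2$, and let $\delta=1/(10k)$. We may assume $\rho=M^{-1+\delta}$. All terms $o(1)$ below are uniform as $M\to\infty$.

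By Lemma~\ref{lem:W}(1), only $o(M)$ rows of $W$ have sum exceeding $M^{2\delta}$. Let $V$ index the other rows. The sum of row $i$ is at least $M\xi_i$, so $|p_i|^2=\frac12+o(1)$ for $i\in V$. From now on we restrict $W$ to $V$. Call $x\in\R^V$ \emph{light} if $\sum_i|x_i|\le M^{1/3}$. For light $x$ and $y$, equation \eqref{eq:form} gives
\begin{equation}\label{eq:light}
y^T(I-W)x=2\ip{P(y)}{P(x)}+o(1).
\end{equation}

\medskip\noindent\textbf{Step 1: deleting a third of the indices.}
Call a pair of distinct indices \emph{strong} if $W_{ij}\ge\eta$, and \emph{weak} otherwise. Let $H$ be the graph of strong pairs on $V$. There is a set $D_1$ of at most $M/3$ vertices such that every vertex in a component of order at least $3$ is within distance $2$ of $D_1$. This is a case of a theorem of Meir and Moon \cite{MM}: in each such component, root a spanning tree at a leaf, sort the vertices by depth modulo $3$, and take the smallest class.

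Let $D_2$ contain each vertex independently with probability $\varepsilon$, and put
\[
w_i=\sum_{j:\ ij\text{ weak}}W_{ij}^2,\qquad Z_i=\sum_{j\in D_2:\ ij\text{ weak}}W_{ij}^2.
\]
Call $i$ \emph{exceptional} if $w_i\ge\kappa$ and $Z_i<\varepsilon\kappa/2$. The variable $Z_i$ has mean $\varepsilon w_i$ and variance at most $\varepsilon\eta^2w_i$. By Chebyshev's inequality, $i$ is exceptional with probability at most $4\eta^2/(\varepsilon\kappa)=\varepsilon$. We can therefore fix $D_2$ with $|D_2|\le3\varepsilon M$ and with at most $3\varepsilon M$ exceptional vertices.

Let $D=D_1\cup D_2$. We identify $\R^{V\setminus D}$ with the space of vectors that vanish on $D$. Let $\Pi$ be the orthogonal projection of this space onto $\{x:P(x)=0,\ \sum_ix_i=0\}$. Then
\begin{equation}\label{eq:trace}
\tr\Pi\ge|V|-|D|-n-1\ge\big(\tfrac23-3\varepsilon-o(1)\big)M-n.
\end{equation}
We will show that most diagonal entries of $\Pi$ are at most $\varepsilon$.

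\medskip\noindent\textbf{Step 2: nonnegative approximate dependences.}
Fix $i\in V\setminus D$. We claim that there is a light vector $x\ge0$, vanishing on $D$, with
\begin{equation}\label{eq:x}
|x|\le2,\qquad|P(x)|\le\beta,\qquad\Pi_{ii}\le x_i.
\end{equation}
Let $B$ be the principal submatrix of $\frac12(I+W)$ on $V\setminus D$, and let $x^{(l)}\ge0$ be the $i$th column of $B^l$. For $l\le k$, its entries sum to at most $M^{2\delta k}=M^{1/5}$. So these vectors and their differences are light.

Let $y\in\R^{V\setminus D}$ be light, and let $\hat y$ be its entrywise absolute value. By \eqref{eq:light} and $W\ge0$,
\[
y^T(I-B)y=|P(y)|^2+o(1),\qquad y^TBy\ge\tfrac12\hat y^T(I-W)\hat y\ge-o(1).
\]
The identity $I-B^2=(I-B)+B(I-B)B+(I-B)B(I-B)$ now shows that
\[
|x^{(l)}|^2-|x^{(l+1)}|^2\ge|P(x^{(l)})|^2-o(1)\qquad(0\le l<k).
\]
Summing, we find that $|x^{(l)}|\le1+o(1)$ for all $l\le k$, and that $|P(x^{(l)})|^2\le3/k\le\beta^2$ for some even $l<k$. Since $B$ is symmetric and fixes the range of $\Pi$ pointwise, $B^l\succeq\Pi$ for even $l$. Thus $x=x^{(l)}$ satisfies \eqref{eq:x}.

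For light $y\ge0$, equation \eqref{eq:light} gives $2|P(y)|^2\le|y|^2+o(1)$, and hence
\begin{equation}\label{eq:test}
y^TWx\le y^Tx+2\beta|y|+o(1).
\end{equation}
Taking $y$ to be the $j$th coordinate vector shows that
\begin{equation}\label{eq:harnack}
\eta x_h\le x_j+3\beta\qquad\text{for every strong pair }jh.
\end{equation}

\medskip\noindent\textbf{Step 3: bounding $x_i$.}
Let $C$ be the component of $H$ containing $i$. We show that $x_i\le\varepsilon$, unless $|C|\le2$ and $C$ contains an exceptional vertex.

\smallskip\noindent\emph{Case 1: $|C|\ge3$.} The vertex $i$ is within distance $2$ of $D$, where $x$ vanishes. At most two applications of \eqref{eq:harnack} give $x_i\le6\beta/\eta^2=\varepsilon$.

\smallskip\noindent\emph{Case 2: $|C|\le2$, and $w_j\ge\kappa$ for some $j\in C$.} As $j$ is not exceptional, $Z_j\ge\varepsilon\kappa/2\ge\eta^2$. Let $y_h=W_{jh}$ if $h\in D_2$ and $jh$ is weak, and $y_h=0$ otherwise. Then $y$ is light, $|y|^2=Z_j$, $y^Tx=0$, and $y^TWx\ge x_jZ_j$. So \eqref{eq:test} gives $x_j\le3\beta/\eta$. Either $i=j$ or the pair $ij$ is strong, so \eqref{eq:harnack} gives $x_i\le6\beta/\eta^2=\varepsilon$.

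\smallskip\noindent\emph{Case 3: $|C|\le2$, and $w_j<\kappa$ for all $j\in C$.} Write $x=x'+x''$, where $x'$ is supported on $C$ and $x''$ vanishes on $C$. Every pair leaving $C$ is weak, so Cauchy--Schwarz gives
\[
x'^TWx''\le\sum_{j\in C}x_j\sqrt\kappa\,|x|\le6\sqrt\kappa.
\]
By \eqref{eq:light}, $2\ip{P(x')}{P(x'')}\ge-6\sqrt\kappa-o(1)$. Therefore
\[
|P(x')|^2\le|P(x)|^2+6\sqrt\kappa+o(1)\le7\sqrt\kappa.
\]
On the other hand, $|P(x')|\ge\theta x_i/4$. This is Lemma~\ref{lem:antipodal} if $|C|=2$, and it is immediate if $|C|=1$. Hence $x_i\le11\kappa^{1/4}/\theta=\varepsilon$.

\smallskip
We have shown that $\Pi_{ii}\le\varepsilon$ for all but at most $6\varepsilon M$ indices, and $\Pi_{ii}\le1$ for those. So $\tr\Pi\le7\varepsilon M$. By \eqref{eq:trace}, $n\ge(\frac23-11\varepsilon)M$ for large $M$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorems~\ref{main} and~\ref{dichotomy} show that counting parameters, which gives the right answer in $\R^3$, overestimates the size of well-spread equidistant families in high dimensions. Theorem~\ref{main} also shows that small angles are essential to any construction with as many as the $2n-2$ lines of \cite{DKL}. It would be interesting to know how quickly $\theta$ must decrease with $n$ for the constant $3/2$ to change.

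The main open question is whether $\Ch(n)=O(n)$, or even $\Ch(n)=(2+o(1))n$. By Theorem~\ref{dichotomy}, only families with a very large bundle of nearly parallel lines remain to be understood. The following example suggests that they need a different method. For any fixed $N$, consider the lines
\[
L_i=\big\{\big(t,\ \lambda^{2(N-i)}(t-\lambda^i),\ \lambda^{-i}t\big):t\in\R\big\}\subset\R^3\qquad(1\le i\le N).
\]
For $i<j$, the numerator and the denominator in the usual formula for the distance between skew lines are both $(1+o(1))\lambda^{2(N-i)}$ as $\lambda\to\infty$. So all the distances tend to $1$. Thus $\R^3$ already contains arbitrarily large families that are as close to equidistant as we like, and a bound in the remaining case must use the equations exactly.

\begin{thebibliography}{KLMRS}

\bibitem[BDKS]{BDKS} I.~Balla, F.~Dr\"axler, P.~Keevash, and B.~Sudakov, \emph{Equiangular lines and spherical codes in Euclidean space}, Invent. Math. 211 (2018), 179--212.

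\bibitem[Bez]{Bez} A.~Bezdek, \emph{On the number of mutually touching cylinders}, in Combinatorial and Computational Geometry, MSRI Publ. 52, 2005.

\bibitem[BLR]{BLR} S.~Boz\'oki, T.-L.~Lee, and L.~R\'onyai, \emph{Seven mutually touching infinite cylinders}, Comput. Geom. 48 (2015), 87--93.

\bibitem[DKL]{DKL} T.~Dillon, J.~Koizumi, and S.~Luo, \emph{At most 10 cylinders mutually touch: a Ramsey-theoretic approach}, arXiv:2510.03924.

\bibitem[H\"of]{Hof} R.~H\"ofer, \emph{At most nine lines in Euclidean three-space have pairwise distance one}, arXiv:2606.22605.

\bibitem[JTYZZ]{JTYZZ} Z.~Jiang, J.~Tidor, Y.~Yao, S.~Zhang, and Y.~Zhao, \emph{Equiangular lines with a fixed angle}, Ann. of Math. 194 (2021), 729--743.

\bibitem[KLMRS]{KLMRS} K.~Kitamura, M.~Liu, I.~Mati\'c, R.~Radoi\v{c}i\'c, and A.~Spomer, \emph{Mutually touching cylinders: Littlewood's seven, and at most ten in general}, arXiv:2610.26940.

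\bibitem[Koi]{Koi} J.~Koizumi, \emph{A new upper bound for mutually touching infinite cylinders}, arXiv:2506.19309.

\bibitem[Li]{Li} J.~Li, \emph{Equidistant affine subspaces: explicit bounds, structural reductions, transverse products, and fixed-codimension stability}, arXiv:2610.37421.

\bibitem[Lit]{Lit} J.~E.~Littlewood, \emph{Some Problems in Real and Complex Analysis}, D.~C.~Heath, 1968.

\bibitem[MM]{MM} A.~Meir and J.~W.~Moon, \emph{Relations between packing and covering numbers of a tree}, Pacific J. Math. 61 (1975), 225--233.

\bibitem[Ran]{Ran} R.~A.~Rankin, \emph{The closest packing of spherical caps in $n$ dimensions}, Proc. Glasgow Math. Assoc. 2 (1955), 139--144.

\bibitem[SZ]{SZ} J.~Solymosi and J.~Zahl, \emph{On the number of pairwise touching cylinders in $\R^d$}, arXiv:2512.24595.

\end{thebibliography}
\end{document}
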